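\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\AcG}{\mathcal{A}\times_\alpha G}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\adlg}{\Ad_{\lambda_g}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Compressions and Entropy in Crossed Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an amenable locally compact group $G$ act on an exact $C^*$--algebra
$\cl A$. Pop and Smith proved that the automorphisms $\alpha_g$ of $\cl A$ and
$\adlg$ of $\AcG$ have the same topological entropy whenever $\Ad_g$ generates
a relatively compact subgroup of $\Aut(G)$. We give a short proof of this
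theorem, directly from the definition of entropy. Each of the two inequalities
comes from one covariant completely positive map and one isometry. Neither
completely contractive entropy nor non--abelian duality is required.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The topological entropy $ht(\alpha)$ of an automorphism of a $C^*$--algebra
measures how fast matrix algebras must grow in order to carry completely
positive approximations of longer and longer pieces of an orbit. It was defined
for nuclear algebras by Voiculescu, \cite{V}, and for exact ones by Brown,
\cite{Br}. Answering a question of St{\o}rmer, \cite{Sto}, Brown showed that
entropy is unchanged when $\alpha$ is made inner in
$\cl A\times_\alpha\bb Z$. Pop and Smith, \cite[Theorem 5.3]{PS}, then proved
that
\begin{equation}\label{eq1.1}
ht_{\AcG}(\adlg)=ht_{\cl A}(\alpha_g)
\end{equation}
for every action of an amenable locally compact group $G$, and every $g\in G$
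whose inner automorphism $\Ad_g$ generates a relatively compact subgroup of
$\Aut(G)$. This covers all elements of abelian groups and of compact groups.
Our purpose is to give a simpler proof of \eqref{eq1.1} in the same generality.

For a discrete group, $\cl A$ is a subalgebra of $\AcG$, and compression to a
finite subset of $G$ takes $\AcG$ into the matrices over $\cl A$. This device,
from \cite{V,SS}, underlies \cite{Br} and its extensions to other discrete
groups, \cite{BC,Ch1,Ch2,DS}, and to discrete quantum groups, \cite{SZ}. For
general groups, the only proof of \eqref{eq1.1} known to us is the original
one. It uses the completely contractive factorizations of Nilsen and Smith,
\cite{NS}, and so it must first introduce a completely contractive entropy and
show, by a long perturbation argument, that this agrees with $ht$. It then
passes to the double crossed product, applies a covariant form of Imai--Takai
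duality, and averages over a compact group of automorphisms to obtain
conjugation invariant Reiter functions.

We keep the plan of \cite{PS}, which is to compare $\cl A$ with $\AcG$, and
$\AcG$ with the tensor product of $\cl A$ and the compact operators. Three
observations remove the machinery. First, the map $a\mapsto\pi(a)\lambda(f)$
of \cite{NS,PS} can be replaced by $a\mapsto\lambda(f)^*\pi(a)\lambda(f)$,
which is completely positive, so no second entropy is needed. Second,
compression to a compact set $L\subseteq G$ already takes $\AcG$ into
$\cl A\otimes\cl K(L^2(L))$, so no duality is needed. Third, the return map in
a factorization need not be covariant, nor take its values in the algebra. It
only has to be accurate along orbits, and compression by an isometry built from
any Reiter function achieves this, so no averaging is needed.

The maps themselves are familiar. The compression is the continuous analogue of
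the one in \cite{V,SS}, and the isometry is the one behind Fell's absorption
principle and the equality of full and reduced crossed products for amenable
groups. Operators of the same form, as well as two--sided smoothing by
$\lambda(f)$, were used by Suzuki, \cite[Section 3]{Su}, to study approximation
properties of crossed products.

Section \ref{sec2} fixes notation and proves three elementary lemmas on
entropy. The two covariant maps are constructed in Section \ref{sec3}, and
\eqref{eq1.1} is proved in Section \ref{sec4}. No algebra is assumed unital or
separable, and no group is assumed unimodular or second countable.

\section{Preliminaries}\label{sec2}

Let $G$ be a locally compact group with modular function $\Delta$ and left
regular representation $l$, and write $|E|$ for the left Haar measure of a set
$E$. We call $E$ {\it $g$--invariant} if $gEg^{-1}=E$. Conjugation by $g$
multiplies Haar measure by a constant, so it preserves Haar measure as soon as
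some compact $g$--invariant set has positive measure. Amenability will be used
in the form of Reiter's condition, \cite[Section 7.3]{Ped}: for each compact
$K\subseteq G$ and $\delta>0$ there is $\eta\in C_c(G)$ with
\begin{equation}\label{eq2.1}
\|\eta\|_2=1,\qquad \|l_s\eta-\eta\|_2\le\delta,\quad s\in K.
\end{equation}

Let $(\cl A,G,\alpha)$ be a $C^*$--dynamical system, with $\cl A\subseteq B(H)$
acting nondegenerately. On $L^2(G,H)=H\otimes L^2(G)$ put
\begin{equation}\label{eq2.2}
(\pi(a)\xi)(t)=\alpha_{t^{-1}}(a)\xi(t),\qquad \lambda_s=1\otimes l_s,\qquad
\lambda(f)=\int_Gf(s)\lambda_s\,ds,
\end{equation}
so that $\lambda_s\pi(a)\lambda_s^*=\pi(\alpha_s(a))$. The reduced crossed
product $\AcG$ is the closed span of the operators $\pi(a)\lambda(f)$, with
$a\in\cl A$ and $f$ in $C_c(G)$ or, equivalently, in $L^1(G)$. Up to canonical
isomorphism it does not depend on the faithful representation of $\cl A$,
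\cite[Section 7.7]{Ped}. We may therefore start from a representation which is
itself of the form \eqref{eq2.2}. Thus we assume throughout that $H$ carries a
strongly continuous unitary representation $u$ of $G$ with
$u_sau_s^*=\alpha_s(a)$, and that
\begin{equation}\label{eq2.3}
\rho(\pi(a)\lambda(f))=\int_Gf(s)\,au_s\,ds
\end{equation}
defines a faithful representation $\rho$ of $\AcG$ on $H$.

We next recall the definition of entropy, \cite{V,Br}. For a $C^*$--algebra
$\cl A\subseteq B(H)$, a finite set $\omega\subseteq\cl A$ and $\delta>0$, let
$rcp(\omega,\delta)$ be the least $m$ admitting completely positive
contractions
\begin{equation}\label{eq2.4}
\cl A\stackrel{\phi}{\longrightarrow}\bb M_m\stackrel{\psi}{\longrightarrow}B(H),
\qquad \|\psi(\phi(a))-a\|<\delta,\quad a\in\omega.
\end{equation}
We set $rcp(\omega,\delta)=\infty$ if there are no such maps. This does not
happen for exact algebras, and exactness plays no other role below. For an
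automorphism $\alpha$ of $\cl A$,
\begin{equation}\label{eq2.5}
ht(\alpha,\omega,\delta)=\limsup_{n\to\infty}\frac1n\log
rcp\Big(\bigcup_{i=0}^{n-1}\alpha^i(\omega),\delta\Big),\qquad
ht(\alpha)=\sup_{\omega,\delta}ht(\alpha,\omega,\delta).
\end{equation}
Any faithful representation gives the same numbers, \cite{Br}: extend it to a
completely positive contraction on $B(H)$ by Arveson's theorem, and compose
with $\psi$. A subscript on $ht$ names the algebra.

The three lemmas below are routine. The first is a form of
\cite[Proposition 2.6]{Br}, the second is a variant of \cite[Lemma 2.2]{PS}
(see also \cite[Proposition 4.5]{SZ}), and the third is a fact also used in
\cite{PS}.

\begin{lemma}\label{lem2.1}
If $X\subseteq\cl A$ has dense linear span, then the supremum in \eqref{eq2.5}
may be restricted to finite sets $\omega\subseteq X$.
\end{lemma}

\begin{proof}
Given $\omega\subseteq\cl A$ and $\delta$, choose a finite set
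$\omega'\subseteq X$ and $M>0$ so that each $a\in\omega$ is at distance less
than $\delta/3$ from a sum $\sum_{x\in\omega'}c_xx$ with $\sum|c_x|\le M$. A
linear contraction which moves the elements of $\alpha^i(\omega')$ by less than
$\delta/(3M)$ moves those of $\alpha^i(\omega)$ by less than $\delta$. Hence
$ht(\alpha,\omega,\delta)\le ht(\alpha,\omega',\delta/(3M))$.
\end{proof}

\begin{lemma}\label{lem2.2}
Let $\alpha$ and $\beta$ be automorphisms of $\cl A\subseteq B(H)$ and
$\cl B\subseteq B(H')$, and let $X\subseteq\cl A$ have dense linear span.
Suppose that for each finite $\omega\subseteq X$ and $\delta>0$ there are a
completely positive contraction $S\colon\cl A\to\cl B$ with $S\alpha=\beta S$,
and an isometry $V\colon H\to H'$, such that
\begin{equation}\label{eq2.6}
\|V^*S(x)V-x\|\le\delta,\qquad x\in\alpha^i(\omega),\ i\ge0.
\end{equation}
Then $ht(\alpha)\le ht(\beta)$.
\end{lemma}

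\begin{proof}
Let $\phi\colon\cl B\to\bb M_m$ and $\psi\colon\bb M_m\to B(H')$ satisfy
\eqref{eq2.4} on the set
$\bigcup_{i<n}\beta^i(S(\omega))=S\big(\bigcup_{i<n}\alpha^i(\omega)\big)$.
Then $\phi S$ and $V^*\psi(\cdot)V$ satisfy \eqref{eq2.4} on
$\bigcup_{i<n}\alpha^i(\omega)$, with $2\delta$ in place of $\delta$. Thus
$ht(\alpha,\omega,2\delta)\le ht(\beta,S(\omega),\delta)$, and Lemma
\ref{lem2.1} applies.
\end{proof}

\begin{lemma}\label{lem2.3}
If $\alpha$ is an automorphism of $\cl A$ and $c$ is a unitary on a Hilbert
space $H'$, then
$ht_{\cl A\otimes\cl K(H')}(\alpha\otimes\Ad_c)\le ht_{\cl A}(\alpha)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem2.1} it suffices to consider
$\omega=\{a_j\otimes p_j:1\le j\le d\}$, where the $p_j$ are rank one
projections. Fix $n$, and let $E$ be the span of the ranges of the projections
$c^ip_jc^{-i}$, $0\le i<n$, so that $\dim E\le nd$. Take $\phi$ and $\psi$ as
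in \eqref{eq2.4} for the elements $\alpha^i(a_j)$, $0\le i<n$. Tensor $\phi$
with the compression $\cl K(H')\to B(E)$, and $\psi$ with the inclusion
$B(E)\to B(H')$. The resulting maps pass through $\bb M_m\otimes B(E)$ and
satisfy \eqref{eq2.4} on each $\alpha^i(a_j)\otimes c^ip_jc^{-i}$. The matrix
size is at most $ndm$, and $n^{-1}\log(nd)\to0$.
\end{proof}

\section{Two covariant maps}\label{sec3}

We now construct the maps $S$ to which Lemma \ref{lem2.2} will be applied. The
first goes into the crossed product, and the second goes out of it. Fix
$g\in G$.

\begin{proposition}\label{pro3.1}
Let $N$ be a compact $g$--invariant set of positive measure, and let
$f=|N|^{-1}\chi_N$. Then $S_f(a)=\lambda(f)^*\pi(a)\lambda(f)$ defines a
completely positive contraction $S_f\colon\cl A\to\AcG$, and
\begin{equation}\label{eq3.1}
S_f\circ\alpha_g=\adlg\circ S_f.
\end{equation}
\end{proposition}

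\begin{proof}
The map is completely positive, and contractive because
$\|\lambda(f)\|\le\|f\|_1=1$. Its range lies in $\AcG$ because
$S_f(a^*a)=x^*x$ for $x=\pi(a)\lambda(f)\in\AcG$. Conjugation by $g$ preserves
$f$ and Haar measure, so $\lambda_g$ commutes with $\lambda(f)$. This gives
\eqref{eq3.1}.
\end{proof}

\begin{proposition}\label{pro3.2}
Let $L$ be a compact $g$--invariant set of positive measure, let $S_L$ denote
compression to the subspace $L^2(L,H)=H\otimes L^2(L)$, and define a unitary on
$L^2(L)$ by $(c\zeta)(t)=\zeta(g^{-1}tg)$. Then $S_L$ is a completely positive
contraction from $\AcG$ into $\cl A\otimes\cl K(L^2(L))$, and
\begin{equation}\label{eq3.2}
S_L\circ\adlg=(\alpha_g\otimes\Ad_c)\circ S_L.
\end{equation}
\end{proposition}

\begin{proof}
Let $a\in\cl A$ and $f\in C_c(G)$. Since $L^2(L,H)$ reduces $\pi(a)$, we have
$S_L(\pi(a)\lambda(f))=S_L(\pi(a))S_L(\lambda(f))$. The first factor is
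multiplication by the continuous function $t\mapsto\alpha_{t^{-1}}(a)$ on the
compact set $L$. It is therefore a norm limit of finite sums
$\sum a_j\otimes M_{h_j}$, where $a_j\in\cl A$ and $M_{h_j}$ is multiplication
by $h_j\in C(L)$. The second factor is $1\otimes k$, where $k$ has the bounded
kernel $f(tr^{-1})\Delta(r)^{-1}$ on $L\times L$ and so is Hilbert--Schmidt.
The product thus belongs to $\cl A\otimes\cl K(L^2(L))$.

Define a unitary on $L^2(G,H)$ by $(U\xi)(t)=u_g\xi(g^{-1}tg)$. Then
\begin{align*}
(U\pi(a)U^*\xi)(t)&=u_g\alpha_{g^{-1}t^{-1}g}(a)u_g^*\xi(t)
 =(\pi(\alpha_g(a))\xi)(t),\\
(U\lambda_sU^*\xi)(t)&=\xi(gs^{-1}g^{-1}t)=(\lambda_{gsg^{-1}}\xi)(t),
\end{align*}
so $\Ad_U$ agrees with $\adlg$ on $\AcG$. As $L$ is $g$--invariant, $L^2(L,H)$
reduces $U$, and the restriction of $U$ to it is $u_g\otimes c$. This gives
\eqref{eq3.2}.
\end{proof}

\section{Main results}\label{sec4}

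The compactness hypothesis supplies invariant sets which are as small, or as
large, as we please (compare \cite{GM}). Small ones give one inequality in
\eqref{eq1.1}, and large ones give the other. The usual topology makes
$\Aut(G)$ a topological group whose action on $G$ is jointly continuous, and we
use nothing more about it.

\begin{lemma}\label{lem4.1}
Suppose that the group generated by $\Ad_g$ has compact closure $\Gamma$ in
$\Aut(G)$. Then
\begin{itemize}
\item[(i)] the compact $g$--invariant neighborhoods of $e$ form a basis at $e$;
\item[(ii)] every compact subset of $G$ lies in a compact $g$--invariant set.
\end{itemize}
\end{lemma}

\begin{proof}
If $C$ is compact, then $\Gamma C=\{\gamma(t):\gamma\in\Gamma,\ t\in C\}$ is
compact, $g$--invariant, and contains $C$. This proves (ii). If $O$ is an open
neighborhood of $e$, then the preimage of $O$ in $\Gamma\times G$ is an open
set containing $\Gamma\times\{e\}$. By compactness it contains $\Gamma\times C$
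for some compact neighborhood $C$ of $e$, and then $\Gamma C\subseteq O$. This
proves (i).
\end{proof}

The next result is \cite[Theorem 5.2]{PS}. We choose the two neighborhoods in
essentially the same way as there, but use the map of Proposition \ref{pro3.1}.

\begin{theorem}\label{thm4.2}
If the compact $g$--invariant neighborhoods of $e$ form a basis at $e$, then
$ht_{\cl A}(\alpha_g)\le ht_{\AcG}(\adlg)$.
\end{theorem}

\begin{proof}
Fix $\delta>0$ and a finite subset $\omega$ of the unit ball of $\cl A$. Choose
a compact $g$--invariant neighborhood $N_0$ of $e$ such that
$\|\alpha_{t^{-1}}(a)-a\|\le\delta$ for $t\in N_0$ and $a\in\omega$. Put
$\eta=|N_0|^{-1/2}\chi_{N_0}$, and define an isometry $W\colon H\to L^2(G,H)$
by $W\xi=\xi\otimes\eta$. If $b=\alpha_g^i(a)$ with $a\in\omega$, then
\[
\|\alpha_{t^{-1}}(b)-b\|=\|\alpha_{g^{-i}t^{-1}g^i}(a)-a\|\le\delta,
\qquad t\in N_0,
\]
and consequently
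\begin{equation}\label{eq4.1}
\|\pi(b)W-Wb\|\le\delta.
\end{equation}
Now choose a compact $g$--invariant neighborhood $N$ of $e$ such that
$\|l_s\eta-\eta\|_2\le\delta$ for $s\in N$, and put $f=|N|^{-1}\chi_N$. Then
$\|\lambda(f)W-W\|\le\delta$. Together with \eqref{eq4.1}, this gives
\begin{equation}\label{eq4.2}
\|W^*S_f(b)W-b\|\le2\delta+\|W^*\pi(b)W-b\|\le3\delta
\end{equation}
for all $b\in\alpha_g^i(\omega)$ and all $i\ge0$. Apply Proposition
\ref{pro3.1} and Lemma \ref{lem2.2}.
\end{proof}

\begin{theorem}\label{thm4.3}
If $G$ is amenable and every compact subset of $G$ lies in a compact
$g$--invariant set, then $ht_{\AcG}(\adlg)\le ht_{\cl A}(\alpha_g)$.
\end{theorem}

\begin{proof}
The operators $\pi(a)\lambda(f)$ with $\|a\|\le1$, $f\in C_c(G)$ and
$\|f\|_1\le1$ have dense span in $\AcG$. Fix a finite set $\omega$ of them, and
$\delta>0$. Let $K$ be a compact $g$--invariant set containing the supports of
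the functions $f$ which occur. Choose $\eta\in C_c(G)$ as in \eqref{eq2.1}, and
let $L$ be a compact $g$--invariant set containing the support of $\eta$.
Define an isometry $V\colon H\to L^2(L,H)\subseteq L^2(G,H)$ by
\begin{equation}\label{eq4.3}
(V\xi)(t)=\eta(t)u_t^*\xi.
\end{equation}
For $b\in\cl A$ and $s\in G$ we have $\pi(b)V=Vb$ and
\[
((\lambda_sV-Vu_s)\xi)(t)=(\eta(s^{-1}t)-\eta(t))\,u_t^*u_s\xi.
\]
It follows that
\begin{equation}\label{eq4.4}
\|V^*\pi(b)\lambda_sV-bu_s\|=\|bV^*(\lambda_sV-Vu_s)\|\le\delta\|b\|,
\qquad s\in K.
\end{equation}
Every point in the orbit of an element $\pi(a)\lambda(f)\in\omega$ has the form
\[
x=\int_Kf(s)\,\pi(\alpha_g^i(a))\lambda_{g^isg^{-i}}\,ds,
\]
and here $g^isg^{-i}\in K$. Since $V$ takes its values in $L^2(L,H)$,
integration of \eqref{eq4.4} yields
\begin{equation}\label{eq4.5}
\|V^*S_L(x)V-\rho(x)\|=\|V^*xV-\rho(x)\|\le\delta.
\end{equation}
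By Proposition \ref{pro3.2} and \eqref{eq4.5}, the pair $S_L$, $V$ is as in
Lemma \ref{lem2.2}, with $\AcG$ represented on $H$ by $\rho$. The estimate
proved in that lemma, followed by Lemma \ref{lem2.3}, gives
\[
ht(\adlg,\omega,2\delta)\le
ht_{\cl A\otimes\cl K(L^2(L))}(\alpha_g\otimes\Ad_c)\le ht_{\cl A}(\alpha_g).
\]
The right hand side does not depend on $L$, so Lemma \ref{lem2.1} completes the
proof.
\end{proof}

The theorem of Pop and Smith is now immediate.

\begin{theorem}\label{thm4.4}
Let $(\cl A,G,\alpha)$ be a $C^*$--dynamical system with $\cl A$ exact and $G$
amenable. If the group generated by $\Ad_g$ has compact closure in $\Aut(G)$,
then
\begin{equation}\label{eq4.6}
ht_{\AcG}(\adlg)=ht_{\cl A}(\alpha_g).
\end{equation}
In particular, \eqref{eq4.6} holds for all $g$ if $G$ is amenable and locally
$[FIA]^-$, that is, if every element satisfies the compactness condition.
\end{theorem}

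\begin{proof}
By Lemma \ref{lem4.1}, Theorems \ref{thm4.2} and \ref{thm4.3} both apply.
\end{proof}

\begin{remark}\label{rem4.5}
The proofs in Section \ref{sec2} remain valid if $\phi$ and $\psi$ in
\eqref{eq2.4} are only required to be complete contractions, with Wittstock's
extension theorem in place of Arveson's. So \eqref{eq4.6} also holds for the
completely contractive entropy of \cite{PS}, without appeal to the equality of
the two entropies.
\end{remark}

\begin{remark}\label{rem4.6}
In the proof of Theorem \ref{thm4.2}, the map $W^*(\cdot)W$ takes $\AcG$ into
$\cl A$, since
\[
W^*\pi(a)\lambda(h)W=\int_G\eta(t)\,(h*\eta)(t)\,\alpha_{t^{-1}}(a)\,dt,
\qquad h\in C_c(G).
\]
Taking $g=e$ in \eqref{eq4.2}, we see that for every locally compact group the
identity map of $\cl A$ factors approximately through $\AcG$ by completely
positive contractions. The existence of such factorizations was left open in
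the introduction of \cite{PS}.
\end{remark}

\end{document}
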